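\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\kk}{\Bbbk}
\newcommand{\cat}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\renewcommand{\t}{\mathsf t}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{Twisted traces and the Cartan matrix of a non-pivotal tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

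\begin{abstract}
Lorenz and Etingof--Ostrik proved that the Cartan matrix of a
non-semisimple finite tensor category is degenerate over the ground
field when the double dual is isomorphic to the identity functor.
We remove this hypothesis for all unimodular categories in
characteristic two. In characteristic zero we show that the Cartan
determinant of a non-semisimple unimodular category is even. In both
characteristics, a unimodular category is therefore semisimple if and
only if its Cartan map is surjective. The question of degeneracy for
arbitrary finite tensor categories is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A classical theorem of Brauer says that the Cartan determinant of a
finite group in characteristic $p$ is a power of $p$, and it equals $1$
only when the group algebra is semisimple. In \cite{L}, Lorenz found an
analogue for a non-semisimple finite dimensional Hopf algebra whose
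squared antipode is inner: its Cartan matrix is degenerate over the
ground field. Etingof and Ostrik extended this to every non-semisimple
finite tensor category in which the double dual $X\mapsto X^{**}$ is
isomorphic to the identity as an additive functor, see \cite{EO} and
\cite[Theorem 6.6.1]{EGNO}. The rank of the Cartan matrix was later
studied by Shimizu \cite{Sh}.

The proof in \cite{L,EO} uses the quantum dimension, which is additive,
equals $1$ on the unit object and vanishes on projective objects. To
define it one needs the hypothesis on the double dual. This hypothesis
can fail, even for unimodular Hopf algebras, as shown by Suzuki
\cite{Su}. To our knowledge it is an open problem whether the
conclusion holds without it.

Two difficulties arise. First, a quantum trace is now attached to a
morphism $X\to X^{**}$ and not to an object. The vanishing of these
traces gives a linear relation for a twisted version of the Cartan
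matrix, and not for the Cartan matrix itself. Second, the traces do not
see the simple objects which are moved by the double dual. In this
paper we show that both difficulties disappear modulo a prime $\ell$
when the order of the double dual is a power of $\ell$. By Radford's
formula this applies, with $\ell=2$, to every unimodular category.

\begin{theo}\label{T:main}
Let $\cat$ be a finite tensor category over an algebraically closed
field of characteristic $0$ or $2$. Suppose that $\cat$ is unimodular,
or more generally that the order of its distinguished invertible object
is a power of $2$. Then the following are equivalent:
\begin{enumerate}
\item $\cat$ is semisimple,
\item the Cartan determinant of $\cat$ is odd,
\item in the Grothendieck ring of $\cat$, an odd multiple of $[\unit]$
is a difference of classes of projective objects.
\end{enumerate}
\end{theo}

In characteristic two this solves the problem for unimodular
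categories. In characteristic zero it falls short of degeneracy: we
prove that the determinant is even, and not that it is zero. We also
obtain nothing when the order of the double dual on the principal block
has two distinct prime divisors. The examples of Subsection
\ref{SS:Ex} show that both restrictions are real limits of the method.

Section \ref{S:Outline} describes the argument. In Section
\ref{S:Twisted} we study twisted traces and twisted Cartan matrices in
a finite abelian category. In Section \ref{S:Tensor} we apply them to
tensor categories and prove Theorem \ref{T:main}. Section \ref{S:Hopf}
treats the example of Hopf algebras.

\subsection{Acknowledgments}
The use of the vanishing of quantum traces on projective objects is due
to Lorenz \cite{L} and Etingof--Ostrik \cite{EO}. Normalizing
isomorphisms $X\to X^{**}$ by means of Radford's formula is the idea
behind the pivotalization of a fusion category in \cite{ENO2}. The
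comparison of a trace with a dimension modulo $\ell$, and the
restriction to fixed points, are classical arguments going back to
Brauer and to P.~A.~Smith.

\section{Outline of the argument}\label{S:Outline}

The terms used in this section are defined in the next two. Let $\cat$
be non-semisimple, with simple objects $S_i$ and projective covers
$P_i$. Suppose that the $n$th power of the double dual is isomorphic to
the identity, where $n$ is a power of $\ell$. Let $J$ be the set of
indices $j$ such that $S_j\cong S_j^{**}$.

For $j\in J$ we choose a normalized isomorphism
$a_j:S_j\to S_j^{**}$ and lift it to $b_j:P_j\to P_j^{**}$. Expanding
the quantum trace of $b_i$ along the radical filtration of $P_i$ gives
\begin{equation*}
0=\Tr(b_i)=\sum_{j\in J}\gamma_{ij}\Tr(a_j).
\end{equation*}
The normalization forces $\gamma_{ij}$ to be a sum of $[P_i:S_j]$ roots
of unity of order dividing $n$. Hence the singular matrix
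$(\gamma_{ij})$ is congruent, modulo a prime above $\ell$, to the
$J\times J$ submatrix of the Cartan matrix. Finally, the indices outside
$J$ form orbits whose lengths are divisible by $\ell$. This implies that
the whole Cartan matrix is singular modulo $\ell$.

\section{Twisted traces and twisted Cartan matrices}\label{S:Twisted}

Let $\kk$ be an algebraically closed field. In this section $\A$ is a
finite $\kk$-linear abelian category, i.e. it is equivalent to the
category of finite dimensional modules over a finite dimensional
algebra. Let $\{S_i\}_{i\in I}$ represent its simple objects and let
$p_i:P_i\to S_i$ be projective covers. The \emph{Cartan matrix}
$\Car(\A)$ has entries
$$c_{ij}=[P_i:S_j]=\dim\Hom(P_j,P_i).$$
Let $\Phi$ be a $\kk$-linear autoequivalence of $\A$. Define a
permutation $\pi$ of $I$ by $\Phi S_i\cong S_{\pi(i)}$, and let
$J\subset I$ be its set of fixed points. Since
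$\Phi P_i\cong P_{\pi(i)}$, we have
\begin{equation}\label{E:inv}
c_{\pi(i)\pi(j)}=c_{ij}.
\end{equation}

\subsection{Twisted traces}
A \emph{$\Phi$-trace} on $\A$ is a family of linear forms
$\t_X:\Hom(X,\Phi X)\to\kk$, indexed by the objects of $\A$, with the
following property. Let
$$0\to X'\xrightarrow{\;u\;}X\xrightarrow{\;v\;}X''\to0$$
be exact, and let $a':X'\to\Phi X'$, $a:X\to\Phi X$ and
$a'':X''\to\Phi X''$ satisfy $au=\Phi(u)a'$ and $a''v=\Phi(v)a$. Then
\begin{equation}\label{E:add}
\t_X(a)=\t_{X'}(a')+\t_{X''}(a'').
\end{equation}
We usually omit the subscript of $\t$.

For each $j\in J$ choose an isomorphism $a_j:S_j\to\Phi S_j$. Both
$a_jp_j$ and $\Phi(p_j)$ are projective covers of $\Phi S_j$. So we can
choose an isomorphism $b_j:P_j\to\Phi P_j$ with
\begin{equation}\label{E:lift}
\Phi(p_j)\,b_j=a_j\,p_j.
\end{equation}
Let $a:X\to\Phi X$ be a morphism. As $\Phi$ is fully faithful, there is a
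unique linear endomorphism $T_j(a)$ of $\Hom(P_j,X)$ such that
\begin{equation}\label{E:T}
\Phi\big(T_j(a)f\big)=a\,f\,b_j^{-1}\qquad\text{for all }f:P_j\to X.
\end{equation}

\begin{prop}\label{P:expand}
For any $\Phi$-trace $\t$ and any morphism $a:X\to\Phi X$, we have
$$\t(a)=\sum_{j\in J}\tr\big(T_j(a)\big)\,\t(a_j).$$
\end{prop}

The proof is given in Subsection \ref{SS:Proofs}.

\subsection{The twisted Cartan matrix}
The \emph{twisted Cartan matrix} is the $J\times J$ matrix $\Gamma$ over
$\kk$ with entries
$$\gamma_{ij}=\tr\big(T_j(b_i)\big).$$
Here $T_j(b_i)$ acts on $\Hom(P_j,P_i)$, which has dimension $c_{ij}$.

\begin{prop}\label{P:roots}
Suppose that $\Phi^n$ is isomorphic to the identity functor for some
$n\ge1$. Then the $a_j$ can be chosen so that, for all $i,j\in J$, every
eigenvalue of $T_j(b_i)$ is an $n$th root of unity.
\end{prop}

\begin{prop}\label{P:fixed}
Let $\ell$ be a prime and suppose that the order of $\pi$ is a power of
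$\ell$. If $\ell$ divides the determinant of $(c_{ij})_{i,j\in J}$, then
$\ell$ divides $\det\Car(\A)$.
\end{prop}

These two propositions are also proved in Subsection \ref{SS:Proofs}.
Together with Proposition \ref{P:expand} they give the main result of
this section.

\begin{theo}\label{T:abelian}
Let $n$ be a power of a prime $\ell$, and let $\kk$ have characteristic
$0$ or $\ell$. Suppose that $\Phi^n\cong\Id$, and that $\A$ has a
non-zero $\Phi$-trace $\t$ such that $\t_P=0$ for every projective object
$P$. Then $\ell$ divides $\det\Car(\A)$.
\end{theo}

\begin{proof}
Choose the $a_j$ as in Proposition \ref{P:roots}, and put
$d_j=\t(a_j)$. Since $\t\neq0$, Proposition \ref{P:expand} shows that the
vector $d=(d_j)_{j\in J}$ is not zero. The same proposition applied to
$b_i$ gives $\sum_j\gamma_{ij}d_j=\t(b_i)=0$ for all $i\in J$. Thus
$\det\Gamma=0$.

Let $R$ be the subring of $\kk$ generated by the $n$th roots of unity.
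There is a ring homomorphism $\epsilon:R\to\F_\ell$ which sends all these
roots to $1$. In characteristic $\ell$ this is clear, because the only
such root is $1$ and $R=\F_\ell$. In characteristic zero it is clear for
$n=1$. For $n>1$ it follows from the fact that the $n$th cyclotomic
polynomial takes the value $\ell$ at $1$.

By Proposition \ref{P:roots}, the entry $\gamma_{ij}$ is a sum of
$c_{ij}$ roots of unity of order dividing $n$. So $\gamma_{ij}\in R$ and
$\epsilon(\gamma_{ij})$ is the class of $c_{ij}$. Applying $\epsilon$ to
$\det\Gamma=0$, we find that $\ell$ divides
$\det(c_{ij})_{i,j\in J}$. Since $\pi^n=1$, Proposition \ref{P:fixed}
finishes the proof.
\end{proof}

\subsection{Examples}\label{SS:Ex}
Let $\kk=\mathbb C$. Let $V$ be a finite dimensional vector space and let
$A=\kk\oplus V$ be the local algebra with $V^2=0$. An element of
$GL(V)$ defines an automorphism $\varphi$ of $A$. Let $\Phi$ be the
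functor which twists $A$-modules by $\varphi$. A morphism
$a:X\to\Phi X$ is then a linear endomorphism of $X$ with
$a(rx)=\varphi(r)a(x)$, and its ordinary trace defines a $\Phi$-trace.
For $X=A$ and $a(1)\in\lambda+V$, this trace is $\lambda\tr(\varphi)$. So
it vanishes on projective modules when $\tr(\varphi)=0$. The Cartan
determinant is $\dim A$.

First take $\dim V=1$ and $\varphi|_V=-1$. Theorem \ref{T:abelian}
applies with $n=2$, and the Cartan determinant is $2$. So its hypotheses
do not imply that the determinant vanishes.

Next take $\dim V=4$ and
$\varphi|_V=\operatorname{diag}(-1,1,\omega,\omega^2)$, where $\omega$
is a primitive cube root of unity. Then $\varphi$ has order $6$ and
trace zero, while the Cartan determinant is $5$. So when $n$ is not a
prime power, the determinant can be coprime to $n$.

These examples are not tensor categories. They show that a stronger
result would have to use more of the tensor structure than its quantum
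trace.

\subsection{Proofs of the propositions}\label{SS:Proofs}

\begin{proof}[Proof of Proposition \ref{P:expand}]
Fix $j\in J$. The operator $T_j(a)$ is linear in $a$. In the situation
of Equation \eqref{E:add}, the sequence
$$0\to\Hom(P_j,X')\to\Hom(P_j,X)\to\Hom(P_j,X'')\to0$$
is exact, and by Equation \eqref{E:T} its maps intertwine $T_j(a')$,
$T_j(a)$ and $T_j(a'')$. Therefore $a\mapsto\tr(T_j(a))$ is a
$\Phi$-trace. It follows that the difference $\mathsf s$ of the two
sides of the claimed formula is a $\Phi$-trace. We must show that
$\mathsf s=0$.

Equation \eqref{E:lift} gives $T_j(a_j)p_j=p_j$. Also $\Hom(P_j,S_i)$ is
spanned by $p_j$ if $i=j$, and is zero otherwise. Hence
$\mathsf s(a_i)=0$ for all $i\in J$. The space $\Hom(S_i,\Phi S_i)$ is
spanned by $a_i$ if $i\in J$, and is zero otherwise. So $\mathsf s$
vanishes on simple objects.

Now let $X=\bigoplus_\alpha X_\alpha$ be a direct sum of simple objects.
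By linearity it is enough to treat a morphism $a:X\to\Phi X$ with a
single non-zero component $X_\alpha\to\Phi X_\beta$. The image of $a$
lies in $\Phi X_\beta$. So $a$ restricts to a morphism
$X_\beta\to\Phi X_\beta$ and induces zero on $X/X_\beta$. Equation
\eqref{E:add} then gives $\mathsf s(a)=0$.

Finally, let $X\ne0$ be arbitrary. A morphism $a:X\to\Phi X$ sends
$\rad X$ into $\rad(\Phi X)=\Phi(\rad X)$, and $X/\rad X$ is semisimple.
Thus $\mathsf s(a)=0$, by Equation \eqref{E:add} and induction on the
length of $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:roots}]
Let $\eta:\Phi^n\to\Id$ be an isomorphism of functors. For
$a:X\to\Phi X$ and $m\geq1$ set
$$a^{(m)}=\Phi^{m-1}(a)\cdots\Phi(a)\,a:X\to\Phi^mX
\qquad\text{and}\qquad N(a)=\eta_X\,a^{(n)}\in\End(X).$$
Then $N(a_j)$ is a non-zero scalar, and
$N(\lambda a_j)=\lambda^nN(a_j)$. Since $\kk$ is algebraically closed, we
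can rescale $a_j$ so that $N(a_j)=\Id_{S_j}$. We choose $b_j$ after this
rescaling.

Iterating Equation \eqref{E:lift} gives
$\Phi^n(p_j)\,b_j^{(n)}=a_j^{(n)}p_j$. By the naturality of $\eta$ we get
$p_jN(b_j)=N(a_j)p_j=p_j$. So $N(b_j)-\Id$ maps $P_j$ into its radical,
and $N(b_j)$ is unipotent.

Let $i,j\in J$, $T=T_j(b_i)$ and $f\in\Hom(P_j,P_i)$. We claim that
$$\Phi^m(T^mf)=b_i^{(m)}\,f\,\big(b_j^{(m)}\big)^{-1}
\qquad\text{for all }m\ge1.$$
For $m=1$ this is Equation \eqref{E:T}. The induction step follows from
$$\Phi^{m+1}(T^{m+1}f)=\Phi^m\big(b_i\,(T^mf)\,b_j^{-1}\big)
=\Phi^m(b_i)\,\Phi^m(T^mf)\,\Phi^m(b_j)^{-1}.$$
Taking $m=n$ and using the naturality of $\eta$ again, we obtain
$$T^nf=\eta_{P_i}\,\Phi^n(T^nf)\,\eta_{P_j}^{-1}=N(b_i)\,f\,N(b_j)^{-1}.$$
Left composition with $N(b_i)$ and right composition with $N(b_j)^{-1}$
are commuting unipotent operators. Hence $T^n$ is unipotent, and the
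eigenvalues of $T$ are $n$th roots of unity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:fixed}]
Let $C$ be the operator on $\F_\ell^I$ given by
$(Cx)_i=\sum_jc_{ij}x_j$. Let $U$ be the subspace of vectors which are
constant on the orbits of $\pi$. Let $W\subset U$ be the subspace of
those which vanish on $J$. By Equation \eqref{E:inv}, $C$ preserves $U$.

Let $x\in U$ and $i\in J$. By the same equation, $c_{ij}x_j$ depends only
on the orbit of $j$. Each orbit outside $J$ has length divisible by
$\ell$, so
$$(Cx)_i=\sum_{j\in J}c_{ij}x_j.$$
Therefore $C$ preserves $W$, and it acts on $U/W\cong\F_\ell^J$ by the
matrix $(c_{ij})_{i,j\in J}$. If $C$ is invertible then so is its action
on this subquotient.
\end{proof}

\section{Finite tensor categories}\label{S:Tensor}

In this section $\cat$ is a finite tensor category over $\kk$, in the
sense of \cite{EO}. So $\cat$ is a finite $\kk$-linear abelian rigid
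monoidal category whose unit object $\unit$ is simple. We do not assume
that $\cat$ is pivotal. Let $\Phi$ be the double dual functor
$X\mapsto X^{**}$.

\subsection{Quantum traces}
The \emph{quantum trace} of a morphism $a:X\to X^{**}$ is the scalar
$$\Tr(a)=\ev_{X^*}\,(a\otimes\Id_{X^*})\,\coev_X\in\End(\unit)=\kk.$$
It is linear in $a$, and it is additive on exact sequences in the sense
of Equation \eqref{E:add}, see \cite[Proposition 4.7.5]{EGNO}. Thus $\Tr$
is a $\Phi$-trace. It takes a non-zero value on any isomorphism
$\unit\to\unit^{**}$.

Recall that the tensor product of a projective object with any object,
on either side, is projective \cite[Proposition 2.1]{EO}. The next lemma
is the observation used in \cite{L,EO}.

\begin{lem}\label{L:vanish}
If $\cat$ is not semisimple, then $\Tr(a)=0$ for every projective object
$P$ and every $a:P\to P^{**}$.
\end{lem}

\begin{proof}
The morphism $\Tr(a)$ factors through the projective object
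$P\otimes P^*$. If it is not zero, then $\unit$ is a direct summand of
this object and so is projective. Then every object $X\cong\unit\otimes X$
is projective, and $\cat$ is semisimple.
\end{proof}

Let $\cat_0$ be the \emph{principal block} of $\cat$, i.e. the
indecomposable summand of the abelian category $\cat$ which contains
$\unit$. It is preserved by $\Phi$.

\begin{theo}\label{T:ell}
Let $n$ be a power of a prime $\ell$, and let $\kk$ have characteristic
$0$ or $\ell$. Suppose that $\cat$ is not semisimple and that the
restriction of $\Phi^n$ to $\cat_0$ is isomorphic to the identity as a
$\kk$-linear functor. Then $\ell$ divides $\det\Car(\cat_0)$ and
$\det\Car(\cat)$. In particular, in characteristic $\ell$ the Cartan
matrix of $\cat$ is degenerate over $\kk$.
\end{theo}

\begin{proof}
The restriction of $\Tr$ to $\cat_0$ is a $\Phi$-trace. It is not zero
because $\unit\in\cat_0$, and it vanishes on projective objects by Lemma
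\ref{L:vanish}. So Theorem \ref{T:abelian} applies to $\cat_0$. The
matrix $\Car(\cat)$ is block diagonal, and $\Car(\cat_0)$ is one of its
blocks.
\end{proof}

In positive characteristic, the theorem of Lorenz and Etingof--Ostrik is
the case $n=1$.

\subsection{Unimodular categories}
The dual of the projective cover of $\unit$ is the projective cover of
an invertible object $D$, called the \emph{distinguished invertible
object} \cite{EO}. The category $\cat$ is \emph{unimodular} if
$D\cong\unit$. We use the following categorical form of Radford's
formula \cite{R}.

\begin{theo}[\cite{ENO1}]\label{T:Radford}
There is an isomorphism
$X^{****}\cong D\otimes X\otimes D^{-1}$, natural in $X\in\cat$.
\end{theo}

Depending on the convention for duals, $D$ may have to be replaced by
its inverse. This makes no difference below.

\begin{proof}[Proof of Theorem \ref{T:main}]
If $\cat$ is semisimple then its Cartan matrix is the identity, so (1)
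implies (2). Conversely, let $2^m$ be the order of $D$. By Theorem
\ref{T:Radford} the functor $\Phi^{2^{m+1}}$ is isomorphic to the
identity. If $\cat$ is not semisimple, Theorem \ref{T:ell} with $\ell=2$
shows that the Cartan determinant is even. Thus (2) implies (1).

Let $\Pi$ be the subgroup of the Grothendieck ring $\Gr(\cat)$ generated
by the classes of projective objects. The Cartan determinant is odd if
and only if $\Gr(\cat)/\Pi$ is a finite group of odd order. Now $\Pi$ is
a two-sided ideal, so this quotient is a ring, and it is finitely
generated as a group. Such a ring has finite odd order if and only if
its unit is killed by an odd integer. Thus (2) and (3) are equivalent.
\end{proof}

The \emph{Cartan map} is the natural map from the Grothendieck group of
projective objects to $\Gr(\cat)$. Its cokernel $\Gr(\cat)/\Pi$ is the
Grothendieck group of the stable category of $\cat$.

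\begin{cor}\label{C:surj}
Under the hypotheses of Theorem \ref{T:main}, the Cartan map is
surjective if and only if $\cat$ is semisimple. If $\cat$ is not
semisimple, the Grothendieck group of its stable category has $\Z/2\Z$
as a quotient.
\end{cor}

\begin{proof}
In the non-semisimple case $\Gr(\cat)/\Pi$ is a finitely generated
abelian group which is infinite or of even order. In the semisimple case
it is zero.
\end{proof}

\section{Example: finite dimensional Hopf algebras}\label{S:Hopf}

Let $H$ be a finite dimensional Hopf algebra over $\kk$ with antipode
$S$, and let $\cat$ be its category of finite dimensional modules. The
functor $\Phi$ twists modules by $S^2$, so $\Phi^n\cong\Id$ whenever
$S^{2n}$ is an inner automorphism. Up to inversion, $D$ is the one
dimensional module given by the distinguished grouplike element
$\alpha\in H^*$, see \cite{EO}.

\begin{cor}
Suppose that $H$ is not semisimple.
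\begin{enumerate}
\item Let $\kk$ have characteristic $0$ or $\ell$. If $S^{2n}$ is inner
for some power $n$ of the prime $\ell$, then $\ell$ divides the Cartan
determinant of $H$.
\item Let $\kk$ have characteristic $0$ or $2$. If $H$ is unimodular, or
if $\dim H$ is a power of $2$, then the Cartan determinant of $H$ is
even.
\end{enumerate}
\end{cor}

\begin{proof}
The first part is Theorem \ref{T:ell}. For the second, the order of
$\alpha$ is $1$ if $H$ is unimodular, and it always divides $\dim H$ by
the Nichols--Zoeller theorem \cite{NZ}. In both cases Theorem
\ref{T:main} applies.
\end{proof}

In particular, every non-semisimple unimodular Hopf algebra in
characteristic two has a Cartan matrix which is degenerate over $\kk$,
whether or not $S^2$ is inner.

\end{document}
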